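\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\UH}{\mathcal{U}^H}
\newcommand{\hU}{\widehat{\mathcal{U}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\hh}{\mathfrak{H}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\cat}{\mathscr{C}}
\newcommand{\tv}{\mathsf{t}}
\newcommand{\He}{\mathrm{H}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\hot}{\widehat{\otimes}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ptr}{ptr}

\newtheorem{theo}{Theorem}[section]
\newtheorem{Lem}[theo]{Lemma}
\newtheorem{Prop}[theo]{Proposition}
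\newtheorem{axiom}{Axiom}
\theoremstyle{definition}
\newtheorem{Exem}[theo]{Example}

\begin{document}
\title[The modified graded Hennings invariant]{A short construction of the modified graded Hennings invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geer, Ha and Patureau-Mirand completed an unrolled quantum group to a topological ribbon Hopf algebra and derived from it a modified graded Hennings invariant of $3$-manifolds. We give a short proof of both results in their full generality. Identities are checked on modules induced from the Cartan part, the integral is extended by zero to complex powers of the generators $K$, and changes of orientation are reduced to handle slides. One of the five original axioms turns out to be automatic.
\end{abstract}

\maketitle

\noindent MSC: 57K16, 17B37.

\noindent Key words: unrolled quantum group, Hennings type invariant, symmetrized integral, modified trace, bichrome graph.

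\section{Introduction}

The Hennings invariant of a $3$-manifold is obtained by applying the integral of a finite dimensional ribbon Hopf algebra to the universal invariant of a surgery link \cite{Hen,KR}. It has a graded version \cite{Vir01} and a version renormalized by a modified trace \cite{DGP}. These constructions do not apply directly to an unrolled quantum group $\UH$, whose R-matrix lies outside $\UH\otimes\UH$. Starting from Ha's work on $\mathfrak{sl}(2|1)$ \cite{Ha2}, Geer, Ha and Patureau-Mirand \cite{GHP} overcame this for all unrolled Hopf algebras satisfying five axioms. Informally, the axioms ask for:
\begin{enumerate}
\item a pivotal Hopf algebra $\U$, graded by weights and of finite rank over its Cartan part;
\item a quasi R-matrix;
\item unimodularity of the small quotient $\U_0$;
\item non-vanishing of the integral on the twist and on its inverse;
\item a projective weight module which stays projective when the generators $H$ are forgotten.
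\end{enumerate}

The first main result of that paper \cite[Theorem 3.2]{GHP} says that $\UH$ has a completion which is a topological ribbon Hopf algebra. The second \cite[Theorems 6.5 and 6.9]{GHP} is the construction of the graded Hennings invariant $\He$ and of its modified version $\He'$, for $3$-manifolds with a bichrome graph and a cohomology class. We reprove them as Theorems \ref{T:top} and \ref{T:main}, from the first four axioms. Three observations shorten the argument.

\emph{Induced modules detect everything.} An element of the completion is a function of a weight $\lambda$, and its value at $\lambda$ can be read on one finite dimensional module $P_\lambda$. So the ribbon identities and the isotopy invariance of the universal invariant, coupons included, are inherited from the category of weight modules. The same modules show that the fifth axiom always holds.

\emph{Invariance does not need periodicity.} In \cite{GHP} the universal invariant is an entire function, which has to be brought into a finite dimensional algebra before it can be integrated. This takes a calculus of power elements, a discrete Fourier transform, an analytic Nullstellensatz, a formula for the exponent of the invariant and a periodicity lemma (\S3.4, \S4.2, Theorem 5.3 and Lemma 6.3 there). We instead restrict each bead to the relevant cosets of the weight lattice, where it is a finite sum of exponentials, and extend the integral to such sums by zero. Every diagram can then be evaluated, with no completed tensor product.

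\emph{A one-sided integral is enough.} In the presence of a $+1$-framed unknot, three handle slides reverse a surgery component. So we need not compute the distinguished group-like element, nor the effect of the antipode on the integral and on the universal invariant (Proposition 4.11 and Lemmas 4.12 and 5.4 there).

The closest earlier work after \cite{GHP} is \cite{GHP2}, continued in \cite{DMW}. The idea of replacing the completion by an algebraic ribbon Hopf $G$-coalgebra with complex powers of $K$ comes from \cite{GHP2}, where it is carried out for $\mathfrak{sl}_2$. That paper treats manifolds without graphs, and its general theory assumes a ribbon $G$-coalgebra and an antipode-invariant integral. Here what is needed is derived from the axioms. The reduction of orientation changes to handle slides appears in Habiro's paper \cite[\S12]{Hab}. Viewing the Cartan part as functions on weights is classical (see for example \cite{Saw}), and so is the calculus of beads \cite{Hen,KR,Oh}. Other borrowed arguments are credited where they occur.

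We use no result of \cite{GHP} or \cite{GHP2}. We quote textbook facts on entire functions and on ribbon categories, Virelizier's theorem on $G$-integrals (which is needed to state the fourth axiom), and Kirby's theorem. The complements in \cite[\S\S7--8]{GHP}, on the modified integral and on other invariants, are not revisited.

The paper is organized as follows. Section \ref{S:alg} fixes the setting and Section \ref{S:top} treats the completion. Section \ref{S:int} contains the integral and the modified trace. Sections \ref{S:graph} and \ref{S:mfd} construct the invariants of graphs and of $3$-manifolds. Section \ref{S:rel} checks that they are those of \cite{GHP}.

\section{Unrolled Hopf algebras and weight modules}\label{S:alg}

In this section we recall the setting of \cite{GHP} and introduce the modules $P_\lambda$.

\subsection{The first two axioms}
Let $\ell$ be a positive integer and write $\xi^z=\exp(2i\pi z/\ell)$. Let $\Lambda$ be a lattice of rank $r$ with dual $\Lambda^*$, and put
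\[
\hh=\Lambda^*\otimes\C,\qquad \hh^*=\Lambda\otimes\C,\qquad G=\hh^*/\Lambda,\qquad G'=\hh/\Lambda^*.
\]
An element $\alpha\in G$ is also regarded as a subset of $\hh^*$. We use Sweedler's notation $\Delta x=x_{(1)}\otimes x_{(2)}$, and $\tau$ is the flip.

\begin{axiom}\label{A1}
$\U$ is a $\Lambda$-graded complex Hopf algebra with a group-like element $g$ such that $S^2(x)=gxg^{-1}$. It contains the group algebra $\C[\Lambda^*]$, with basis $\{K^a\}$, as a Hopf subalgebra, and $K^axK^{-a}=\xi^{a(|x|)}x$ for $x$ of weight $|x|\in\Lambda$. For some finite dimensional graded subspace $W\ni1$, the product $W\otimes\C[\Lambda^*]\to\U$ is bijective.
\end{axiom}

A group-like element $k$ has weight $0$: order $\Lambda$ and compare extreme weights in $\Delta k=k\otimes k$. The \emph{unrolled} Hopf algebra $\UH=\U\rtimes S\hh$ is obtained by adjoining commuting primitive elements $H_a$, linear in $a\in\hh$, with $[H_a,x]=a(|x|)x$. Thus $\UH=W\otimes T$, where $T=\C[\Lambda^*]\otimes S\hh$ is the Cartan part.

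Let $\B$ be a symmetric bilinear form on $\hh^*$ which is integral on $\Lambda$. For $\nu\in\Lambda$ put $B_\nu=K^{\B(\nu,\cdot)}$, and let $\wt\HH(x\otimes y)=xB_{|y|}\otimes B_{|x|}y$.

\begin{axiom}\label{A2}
There is an invertible $\check\RR=\sum_ix_i\otimes y_i\in\U\otimes\U$, with $x_i,y_i$ homogeneous, such that
\begin{gather}
\tau\Delta u=\wt\HH\big(\check\RR(\Delta u)\check\RR^{-1}\big)\qquad(u\in\UH),\label{q1}\\
(\Delta\otimes\Id)\check\RR=\wt\HH_{23}^{-1}(\check\RR_{13})\check\RR_{23},\qquad
(\Id\otimes\Delta)\check\RR=\wt\HH_{12}^{-1}(\check\RR_{13})\check\RR_{12},\label{q2}\\
\textstyle\sum_iy_igx_iB_{|x_i|}=\sum_ix_ig^{-1}y_iB_{|x_i|}^{-1}.\label{q3}
\end{gather}
\end{axiom}

Taking $u=H_a$ in \eqref{q1} shows that $\check\RR$ has total weight $0$, so we may assume $|y_i|=-|x_i|$.

\subsection{Weight modules}
A \emph{weight module} is a finite dimensional $\UH$-module on which the $H_a$ are diagonalizable and $K^a=\xi^{H_a}$. These modules form a pivotal category $\cat$. Two of the duality maps are those of vector spaces. The other two are $v\otimes f\mapsto f(gv)$ and $1\mapsto\sum_jv_j^*\otimes g^{-1}v_j$, where $(v_j)$ and $(v_j^*)$ are dual bases. The modules of \emph{degree} $\alpha\in G$, whose weights all lie in $\alpha$, form a subcategory $\cat_\alpha$.

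For $\lambda\in\hh^*$, let $T$ act on a line $\C v_\lambda$ by $H_a\mapsto a(\lambda)$ and $K^a\mapsto\xi^{a(\lambda)}$, and put
\[
P_\lambda=\UH\otimes_T\C v_\lambda.
\]
The map $w\mapsto wv_\lambda$ is a bijection $W\to P_\lambda$, and $P_\lambda$ is a weight module of degree $\lambda+\Lambda$. The space $\Hom_\cat(P_\lambda,V)$ is the $\lambda$-weight space of $V$. So $P_\lambda$ is projective, and every module in $\cat_\alpha$ is a quotient of a finite sum of modules $P_\lambda$ with $\lambda\in\alpha$.

\section{The topological ribbon Hopf algebra}\label{S:top}

This section proves the first main result. Only Axioms \ref{A1} and \ref{A2} are used.

Let $\OO_n$ be the space of entire functions $f(h_1,\dots,h_n)$ on $(\hh^*)^n$, with the topology of uniform convergence on compact sets. It is a complete nuclear space in which polynomials are dense, and $\OO_1^{\hot n}=\OO_n$ \cite[Chapter 51]{Tre}. Distinct exponentials are linearly independent over polynomials, so $H_a\mapsto a$, $K^a\mapsto\xi^a$ embeds $T$ in $\OO_1$. The corresponding completion of $\UH$ is
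\[
\hU=W\otimes\OO_1,\qquad\text{and}\qquad \hU^{\hot n}=W^{\otimes n}\otimes\OO_n.
\]
Thus $x\in\hU^{\hot n}$ is an entire function with values in $W^{\otimes n}$. Let it act on a tensor product of vectors of weights $\lambda_1,\dots,\lambda_n$ as the element $x(\lambda_1,\dots,\lambda_n)$ does. This is the continuous extension of the action of $(\UH)^{\otimes n}$ on products of weight modules.

\begin{Lem}\label{L:sep}
An element $x\in\hU^{\hot n}$ acts by zero on all $X_1\otimes\dots\otimes X_n$ with $X_i\in\cat_{\alpha_i}$ if and only if it vanishes on $\alpha_1\times\dots\times\alpha_n$.
\end{Lem}
\begin{proof}
Under $P_{\lambda_1}\otimes\dots\otimes P_{\lambda_n}\cong W^{\otimes n}$, the vector $x\cdot(v_{\lambda_1}\otimes\dots\otimes v_{\lambda_n})$ is $x(\lambda_1,\dots,\lambda_n)$. This gives one implication, and the other is clear.
\end{proof}

Put $\HH=\xi^{\B(h_1,h_2)}$, $\RR=\HH\check\RR$ and $\theta=g^{-1}m(S^2\otimes\Id)(\RR)$, where $m$ is the product.

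\begin{theo}\label{T:top}
$(\hU,\RR,\theta)$ is a topological ribbon Hopf algebra. That is, the structure maps of $\UH$ extend to make $\hU$ a Hopf algebra in complete nuclear spaces, $\RR$ is invertible, $\theta$ is central, and
\begin{gather}
\RR\,\Delta(x)=\tau\Delta(x)\,\RR,\quad(\Delta\otimes\Id)\RR=\RR_{13}\RR_{23},\quad(\Id\otimes\Delta)\RR=\RR_{13}\RR_{12},\label{R}\\
S\theta=\theta,\qquad\Delta\theta=\RR_{21}\RR(\theta\otimes\theta),\qquad\ve(\theta)=1.\label{tw}
\end{gather}
Moreover $\cat$ is a ribbon category with braiding $c=\tau\RR$ and twist $\theta$.
\end{theo}
\begin{proof}
For homogeneous $x$ and $f\in T$ we have $f(h)x=xf(h+|x|)$. So for homogeneous $w,w'\in W$ the structure maps of $\UH$ read
\begin{align*}
m\big((w\otimes w')f\big)&=ww'\,f(h+|w'|,h),&\Delta(wf)&=\Delta(w)\,f(h_1+h_2),\\
S(wf)&=S(w)\,f(-h-|w|),&\ve(wf)&=\ve(w)\,f(0).
\end{align*}
Each formula composes $f$ with an affine map and multiplies it by a fixed vector valued entire function. Both operations are continuous and $W$ is finite dimensional. So the maps extend, and the Hopf axioms hold by density.

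The same commutation rule shows that $\wt\HH$ is conjugation by $\HH$. As $\B$ is bilinear, $(\Delta\otimes\Id)\HH=\HH_{13}\HH_{23}$ and $(\Id\otimes\Delta)\HH=\HH_{13}\HH_{12}$. Hence \eqref{q1} and \eqref{q2} become \eqref{R}, and $c$ is a braiding on $\cat$.

In a braided pivotal category, the right and left partial traces $\theta^r_V,\theta^l_V$ of $c_{V,V}$ are natural automorphisms. Each is the identity on the unit and satisfies $\theta_{V\otimes V'}=c_{V',V}c_{V,V'}(\theta_V\otimes\theta_{V'})$, and $\theta^r_{V^*}=(\theta^l_V)^*$. The category is ribbon when the two agree \cite[Chapter 3]{TV}. On a vector $v$ of weight $\lambda$ the definitions give
\[
\theta^r_V(v)=\sum_i\xi^{\B(\lambda+|x_i|,\lambda)}y_igx_iv,\qquad
\theta^l_V(v)=\sum_i\xi^{\B(\lambda,\lambda-|x_i|)}x_ig^{-1}y_iv=\theta v.
\]
These agree by \eqref{q3}, so $\cat$ is ribbon with twist $\theta$. The properties just listed say that \eqref{tw} and the centrality of $\theta$ hold on all weight modules. By Lemma \ref{L:sep} they hold in $\hU$.
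\end{proof}

The proof also gives
\begin{equation}\label{theta}
\theta=\xi^{\B(h,h)}\sum_iy_igx_iB_{|x_i|}.
\end{equation}

\section{$G$-coalgebra, integral and modified trace}\label{S:int}

In this section we find an algebra which is large enough to contain the beads of a diagram and small enough to carry an integral.

\subsection{Complex powers of $K$}
For $a\in\Lambda^*$ the element $K^{\ell a}$ is central and group-like. So the algebras
\[
\U_\alpha=\U\big/\big(K^{\ell a}-\xi^{\ell a(\alpha)}:a\in\Lambda^*\big),\qquad\alpha\in G,
\]
inherit maps $\Delta:\U_{\alpha+\beta}\to\U_\alpha\otimes\U_\beta$, $S:\U_{-\alpha}\to\U_\alpha$ and $\ve:\U_0\to\C$. They form a Hopf $G$-coalgebra $\U_\bullet$ in the sense of \cite{Vir02}, and each has dimension $\ell^r\dim W$.

Now put $K^a=\xi^a\in\hU$ for every $a\in\hh$. These elements are group-like and satisfy $K^axK^{-a}=\xi^{a(|x|)}x$. So $\A=\sum_a\U K^a$ is an ordinary Hopf algebra with pivot $g$. The $K^a$ separate weights, hence an $\A$-linear map between weight modules is a morphism of $\cat$.

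Let $\A_\alpha$ be the space of restrictions to $\alpha$ of the functions in $\A$. By Lemma \ref{L:sep}, it is the quotient of $\A$ by the annihilator of $\cat_\alpha$, and $\A_{\alpha_1}\otimes\dots\otimes\A_{\alpha_n}$ acts faithfully on the family of all $X_1\otimes\dots\otimes X_n$ with $X_i\in\cat_{\alpha_i}$. In particular $\Delta$ and $S$ induce maps $\A_{\alpha+\beta}\to\A_\alpha\otimes\A_\beta$ and $\A_{-\alpha}\to\A_\alpha$.

Once an origin is chosen in $\alpha$, the restriction of $K^a$ is a nonzero multiple of the character $\nu\mapsto\xi^{a(\nu)}$ of $\Lambda$. This character is trivial exactly when $a\in\ell\Lambda^*$, and distinct characters are linearly independent. Therefore $\U_\alpha$ embeds in $\A_\alpha$ and
\begin{equation}\label{dec}
\A_\alpha=\bigoplus_{a\in G'}\U_\alpha K^a.
\end{equation}
We say that the elements of $\U_\alpha K^a$ have \emph{exponent} $a\in G'$. In an $n$-fold tensor product, exponents lie in $(G')^n$.

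A \emph{power element} is a function $\xi^{q+l}$ on $(\hh^*)^n$, where $l$ is a linear form and $q$ is a quadratic form with integer values on $\Lambda^n$. Write $\wt q(\lambda,\nu)=q(\lambda+\nu)-q(\lambda)-q(\nu)$. The next lemma is all that we keep of the Fourier analysis of \cite{Ha2,GHP}.

\begin{Lem}\label{L:power}
The restriction of $\xi^{q+l}$ to a coset $\lambda+\Lambda^n=\alpha_1\times\dots\times\alpha_n$ lies in $\A_{\alpha_1}\otimes\dots\otimes\A_{\alpha_n}$, and has exponent $\wt q(\lambda,\cdot)+l$.
\end{Lem}
\begin{proof}
For $\nu\in\Lambda^n$ we have
\[
\xi^{(q+l)(\lambda+\nu)}=\xi^{(q+l)(\lambda)}\;\xi^{\wt q(\lambda,\nu)+l(\nu)}\;\xi^{q(\nu)}.
\]
The last factor is a function on the finite group $(\Lambda/\ell\Lambda)^n$. So it is a linear combination of the characters $\xi^{a(\nu)}$ with $a\in(\Lambda^*)^n$.
\end{proof}

Thus $\RR^{\pm1}$ restricts to an element of $\A_\alpha\otimes\A_\beta$ for all $\alpha,\beta$. By \eqref{theta}, $\theta$ restricts on $\Lambda$ to an element $\theta_0\in\U_0$ of weight $0$. It is invertible, because $\U_0$ is finite dimensional and acts faithfully on $\cat_0$.

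\begin{Exem}
For $\mathfrak{sl}_2$ one has $\Lambda=\Z$ and $\HH=\xi^{2h_1h_2}$. On $(a+\Z)\times(b+\Z)$,
\[
\HH=\xi^{-2ab}\,(K^{2b}\otimes K^{2a})\,\xi^{2(h_1-a)(h_2-b)},
\]
and the last factor is a polynomial in $K\otimes1$ and $1\otimes K$.
\end{Exem}

\subsection{The symmetrized integral}
\begin{axiom}\label{A3}
The Hopf algebra $\U_0$ is unimodular.
\end{axiom}

A \emph{right $G$-integral} is a family of linear forms $\varphi_\alpha$ on the $\U_\alpha$ such that $\varphi_\alpha(x_{(1)})x_{(2)}=\varphi_{\alpha+\beta}(x)1$ in $\U_\beta$, for all $x\in\U_{\alpha+\beta}$.

\begin{theo}[{Virelizier \cite[Theorems 3.6 and 4.2]{Vir02}}]\label{T:Vir}
The right $G$-integrals of a Hopf $G$-coalgebra with finite dimensional components form a one dimensional space. If the component of degree $0$ is unimodular, they satisfy $\varphi_\alpha(xy)=\varphi_\alpha(S^2(y)x)$.
\end{theo}

\begin{axiom}\label{A4}
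There is a right $G$-integral $\varphi$ with $\varphi_0(\theta_0)\varphi_0(\theta_0^{-1})=1$.
\end{axiom}

From now on we assume Axioms \ref{A1}--\ref{A4}, fix such a $\varphi$ and put $\delta=\varphi_0(\theta_0)$. The \emph{symmetrized integral} is $\mu_\alpha(x)=\varphi_\alpha(gx)$ for $x\in\U_\alpha$. We extend it to $\A_\alpha$ \emph{by zero} on the other summands of \eqref{dec}.

\begin{Prop}\label{P:mu}
The extended forms satisfy
\begin{align}
\mu_\alpha(x_{(1)})\,gx_{(2)}&=\mu_{\alpha+\beta}(x)1\quad\text{in }\A_\beta&&(x\in\A_{\alpha+\beta}),\label{int}\\
\mu_\alpha(xy)&=\mu_\alpha(yx)&&(x,y\in\A_\alpha).\label{cyc}
\end{align}
\end{Prop}
\begin{proof}
If $x$ has exponent $0$, then \eqref{int} is the definition of $\varphi$ applied to $gx$. If $x$ has exponent $a\neq0$, then $\Delta x$ has exponent $(a,a)$ and both sides vanish.

It is enough to prove \eqref{cyc} for $y$ in a set of algebra generators. Let $y\in\U_\alpha$. If $x\in\U_\alpha$, then $\varphi_\alpha(gxy)=\varphi_\alpha(S^2(y)gx)=\varphi_\alpha(gyx)$. If $x$ has nonzero exponent, both sides vanish.

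Now let $y=K^a$ with $a\in\hh$ (compare \cite[Lemma 4.10]{GHP}). Conjugation by $K^a$ is an automorphism of $\U_\bullet$, so it multiplies $\varphi$ by a scalar. It fixes $\theta_0$ and $\varphi_0(\theta_0)\neq0$, so the scalar is $1$. It also fixes $g$ and preserves exponents. Hence it preserves $\mu_\alpha$ on $\A_\alpha$, which is \eqref{cyc} for this $y$.
\end{proof}

\subsection{The modified trace}
\begin{Lem}\label{L:proj}
A projective weight module of degree $\alpha$ is projective over $\U_\alpha$. In particular Axiom 5 of \cite{GHP}, which asks for one projective weight module with this property, always holds.
\end{Lem}
\begin{proof}
Such a module is a summand of a sum of modules $P_\lambda$. As a $\U_\alpha$-module, $P_\lambda$ is induced from the image of $\C[\Lambda^*]$. This image is semisimple, being generated by commuting elements whose $\ell$th powers are nonzero scalars. So $P_\lambda$ is projective over $\U_\alpha$.
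\end{proof}

Let $P$ be a finite dimensional projective $\U_\alpha$-module. Choose finitely many module maps $\iota_k:\U_\alpha\to P$ and $\pi_k:P\to\U_\alpha$ with $\sum\iota_k\pi_k=\Id_P$, and put
\[
\tv_P(f)=\sum_k\mu_\alpha\big(\pi_kf\iota_k(1)\big),\qquad f\in\End_\U(P).
\]
For module maps $f:P\to P'$ and $f':P'\to P$, inserting such a decomposition of $\Id_{P'}$ and using \eqref{cyc} gives $\tv_P(f'f)=\tv_{P'}(ff')$. In particular $\tv_P$ does not depend on the choices. It is the only cyclic family with $\tv_{\U_\alpha}(f)=\mu_\alpha(f(1))$, so it is the modified trace used in \cite{GHP}. The following property is due to \cite{BBG,Ha1}; we include a proof.

\begin{Prop}\label{P:ptr}
For $P$ as above and $V\in\cat_\beta$, the $\U_{\alpha+\beta}$-module $P\otimes V$ is projective and $\tv_{P\otimes V}(f)=\tv_P(\ptr f)$, where $\ptr$ is the right partial trace.
\end{Prop}
\begin{proof}
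Replacing $f$ by $\sum_k(\pi_k\otimes\Id)f(\iota_k\otimes\Id)$, we may assume $P=\U_\alpha$. Let $(v_j)$ be a basis of $V$. The vectors $1\otimes v_j$ generate $\U_\alpha\otimes V$, because $u\otimes v=u_{(1)}\cdot(1\otimes S(u_{(2)})v)$. By dimension they form a basis over $\U_{\alpha+\beta}$. Write $f(1\otimes v_j)=\sum_ix^{ij}\cdot(1\otimes v_i)$. Then by \eqref{int}
\[
\tv_P(\ptr f)=\sum_{i,j}\mu_\alpha\big(x^{ij}_{(1)}\big)\,v_j^*\big(gx^{ij}_{(2)}v_i\big)=\sum_j\mu_{\alpha+\beta}(x^{jj})=\tv_{P\otimes V}(f).\qedhere
\]
\end{proof}

\section{Invariant of bichrome graphs}\label{S:graph}

In this section we evaluate bichrome graphs and study handle slides. Ribbon graphs are those of \cite[Chapter I]{Tur}, drawn from bottom to top with the blackboard framing. We use two facts from there. A $\cat$-colored ribbon graph has a Reshetikhin--Turaev morphism, which is an isotopy invariant. Diagrams of isotopic ribbon graphs are related by local moves in which no closed component occurs.

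\subsection{Bichrome graphs}
A \emph{bichrome graph} $\Gamma$ \cite{DGP,GHP} is a ribbon graph with red and blue edges. At each coupon, for some $k\ge0$, the red legs are the first $k$ inputs and the first $k$ outputs, and they point upward. Detaching these legs and joining them by $k$ parallel strands gives the \emph{smoothing} $\wt\Gamma$. Its red part is a tangle, whose arcs and circles we call the \emph{red components} of $\Gamma$.

Each blue edge is colored by an object of some $\cat_\alpha$, and $\alpha$ is its degree. A coupon with $k$ red strands, blue source $V$ and blue target $V'$ is colored by an element
\[
z=\xi^{q+l}\sum_iu_i\otimes f_i\in\hU^{\hot k}\otimes\Hom_\C(V,V'),
\]
where $\xi^{q+l}$ is a power element and $u_i\in\U^{\otimes k}$. It must be \emph{equivariant}: $zu=uz$ for all $u\in\A$, where $u$ multiplies through its iterated coproduct. The colors of \cite{GHP} are of this kind: they are the $\hU$-linear maps given by left multiplication by elements of the above form.

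We call $\Gamma$ \emph{graded} if every red component is given a degree in $G$.

\subsection{The evaluation}
Let $D$ be a diagram of a graded bichrome graph in $\R^2\times[0,1]$, with blue source $V$, blue target $V'$ and red components of degrees $\alpha_1,\dots,\alpha_n$. Put beads on $D$ as follows; a bead on a strand of degree $\alpha$ lies in $\A_\alpha$.
\begin{enumerate}
\item A crossing representing $c$ gets $\RR$ just below it, and one representing $c^{-1}$ gets $\RR^{-1}$ just above it. On a downward strand of degree $\alpha$, the corresponding factor is taken in $\A_{-\alpha}$ and $S$ is applied to it.
\item A cap directed to the right gets $g$, and a cup directed to the right gets $g^{-1}$.
\item The color of a coupon is restricted to the degrees of its red strands and written $\sum y_1\otimes\dots\otimes y_k\otimes f$. The coupon is smoothed, the $y_j$ become beads, and $f$ labels the remaining blue coupon.
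\end{enumerate}
By Lemma \ref{L:power} this makes sense and all sums are finite. Choose a base point on each red circle and multiply the beads along each red component, writing later beads on the left. Let the blue beads act, and contract the blue part as a network of linear maps. The result is an element
\[
J_D\in\A_{\alpha_1}\otimes\dots\otimes\A_{\alpha_n}\otimes\Hom_\C(V,V').
\]

\begin{Lem}\label{L:J}
If there is no red circle, $J_D$ is an isotopy invariant. If the red components form an upward string link with ends to the left of the blue ends, $J_D$ is equivariant.
\end{Lem}
\begin{proof}
Color the red arcs by arbitrary modules $X_i\in\cat_{\alpha_i}$. The coupons then act by morphisms of $\cat$, so we have a $\cat$-colored ribbon graph. Pairing the two ends of each red arc, regard its Reshetikhin--Turaev morphism as a tensor in $\bigotimes_i\End_\C(X_i)\otimes\Hom_\C(V,V')$. This tensor is the image of $J_D$. Indeed, rules (1)--(3) transcribe the braiding, the duality maps and the coupons, since $x$ acts on $X^*$ by the transpose of $S(x)$. Both claims now follow from Lemma \ref{L:sep}.
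\end{proof}

When all red components are circles, define
\[
F(\Gamma)=(\mu_{\alpha_1}\otimes\dots\otimes\mu_{\alpha_n}\otimes\Id)(J_D)\in\Hom_\C(V,V').
\]

\begin{Prop}\label{P:F}
$F(\Gamma)$ is an isotopy invariant and a morphism of $\cat$.
\end{Prop}
\begin{proof}
Moving a base point permutes beads cyclically, which has no effect by \eqref{cyc}. So when a local move is made, we may keep the base points outside it. The two sides of the move have the same $J$ by Lemma \ref{L:J}, and they are combined in the same way with the other beads. This proves invariance.

For the second claim we argue as in \cite{DGP,GHP}. Pull an arc of each red circle to the left. This presents $\Gamma$ as the left closure of the red strands of a graph whose $J$ is equivariant by Lemma \ref{L:J}. Closing and integrating the leftmost strand replaces $\sum y\otimes z$ by $\sum\mu(g^{-1}y)z$. This preserves equivariance, since for $u\in\A$
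\begin{align*}
\sum\mu(g^{-1}y)\,zu
&=\sum\mu\big(g^{-1}yu_{(2)}S^{-1}(u_{(1)})\big)\,zu_{(3)}\\
&=\sum\mu\big(g^{-1}S(u_{(1)})yu_{(2)}\big)\,zu_{(3)}\\
&=\sum\mu\big(g^{-1}S(u_{(1)})u_{(2)}y\big)\,u_{(3)}z=\sum\mu(g^{-1}y)\,uz.
\end{align*}
Here the second equality uses \eqref{cyc} and $S^{-1}(u)g^{-1}=g^{-1}S(u)$. After $n$ steps we find that $F(\Gamma)$ is $\A$-linear.
\end{proof}

By construction $F$ respects composition and tensor product, and it is the Reshetikhin--Turaev functor on blue graphs. A red unknot $O_\pm$ of degree $0$ and framing $\pm1$ is the left closure of a kink, so
\begin{equation}\label{unknot}
F(O_\pm)=\mu_0(g^{-1}\theta_0^{\pm1})=\delta^{\pm1}.
\end{equation}

\subsection{Handle slides}
Let $Y$ be a red circle of degree $\beta$ which meets no coupon. Let $e$ be another edge, red or blue, of degree $\alpha$. An \emph{oriented slide} of $e$ over $Y$ replaces $e$ by an oriented band sum with a parallel copy of $Y$, directed as $Y$ is, and changes the degree of $Y$ to $\beta-\alpha$.

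\begin{Lem}\label{L:slide}
Oriented slides preserve $F$.
\end{Lem}
\begin{proof}
After an isotopy, $Y$ points upward at its base point, $e$ runs downward just to the right of it, and the band is short and flat. Cut $e$ at this place. The beads then give a sum of tensors; let $x\in\A_\beta$ be the factor carried by $Y$ in one of them.

Doubling $Y$ replaces each of its beads by its coproduct. This follows from \eqref{R}, $\Delta g=g\otimes g$ and $\Delta S=(S\otimes S)\tau\Delta$. So $Y$ now carries $x_{(1)}$ and the copy on its right carries $x_{(2)}$. The band sum makes $e$ enter the copy through a cup directed to the left, and leave it through a cap directed to the right. Thus $e$ acquires the bead $gx_{(2)}$. The lemma follows from $\mu_{\beta-\alpha}(x_{(1)})gx_{(2)}=\mu_\beta(x)1$.
\end{proof}

\begin{Lem}\label{L:rev}
Let $Y$ be a red circle of degree $\alpha$ which meets no coupon. Replacing it by the reversed circle $\overline Y$, of degree $-\alpha$, preserves $F$.
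\end{Lem}
\begin{proof}
Compare \cite[\S12]{Hab}. We work in a tubular neighborhood of $Y$ and omit the rest of the graph from the notation. Let $Z$ be a red parallel copy of $Y$ with the opposite direction, one extra positive kink, and degree $0$. If $Y$ has framing $n$, the linking matrix of $Y\cup Z$ is $\left(\begin{smallmatrix}n&-n\\-n&n+1\end{smallmatrix}\right)$. Consider three oriented slides along short bands.
\begin{enumerate}
\item Slide $Z$ over $Y$. The band sum bounds a thin disc, which we shrink. This turns $Y\cup Z$ into $Y\sqcup O_+$.
\item Slide instead $Y$ over $Z$. The band sum shrinks in the same way, except near the kink, where the parallel of $Z$ winds once around $Z$. We are left with $Z$, now of degree $-\alpha$, and a meridian of $Z$ of degree $\alpha$. By the linking matrix, this meridian has framing $+1$ and linking number $+1$ with $Z$.
\item In $\overline Y\sqcup O_+$, slide $\overline Y$ over $O_+$. This gives the graded link found in (2).
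\end{enumerate}
By Lemma \ref{L:slide} and \eqref{unknot}, $\delta F(Y)=F(Y\cup Z)=\delta F(\overline Y)$, and $\delta\ne0$.
\end{proof}

\section{Invariants of $3$-manifolds}\label{S:mfd}

This section proves the second main result. Manifolds are closed, connected and oriented, and diffeomorphisms preserve the orientation.

\subsection{The modified invariant of graphs}
A closed graded bichrome graph $\Gamma\subset S^3$ has a value $F(\Gamma)\in\C$. Suppose that a point $p$ lies on a blue edge with projective color $P$. Sending $p$ and its frame to infinity gives a graph $\Gamma_p$ from $P$ to $P$, well defined up to isotopy. The graphs $\Gamma_p$ are the \emph{cutting presentations} of $\Gamma$. By Lemma \ref{L:proj} and Proposition \ref{P:F} we can put
\[
F'(\Gamma)=\tv_P\big(F(\Gamma_p)\big).
\]

\begin{Prop}\label{P:cut}
$F'(\Gamma)$ does not depend on $p$. It is preserved by the moves of Lemmas \ref{L:slide} and \ref{L:rev}, and $F'(\Gamma\sqcup\Gamma')=F'(\Gamma)F(\Gamma')$ for a split union with any closed graded $\Gamma'$.
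\end{Prop}
\begin{proof}
We use the argument of \cite{GPT}. Let $p'\neq p$ be another such point, of color $P'$. Bring short arcs around $p$ and $p'$ side by side, with the same direction, and remove a ball containing both. This leaves a graph whose value is some $f\in\End_\cat(P\otimes P')$. Closing its right strand gives $\Gamma_p$. Conjugating it by a crossing and then closing the right strand gives $\Gamma_{p'}$. By Proposition \ref{P:ptr} and cyclicity,
\[
\tv_P\big(F(\Gamma_p)\big)=\tv_{P\otimes P'}(f)=\tv_{P'\otimes P}(cfc^{-1})=\tv_{P'}\big(F(\Gamma_{p'})\big).
\]
The moves and the split union can be made away from $p$, so the other claims follow from those for $F$.
\end{proof}

\subsection{The main theorem}
A \emph{triple} $(M,\Gamma,\omega)$ consists of a $3$-manifold $M$, a closed bichrome graph $\Gamma\subset M$ and a class $\omega\in H^1(M\setminus\wt\Gamma;G)$ whose value on the meridian of each blue edge is the degree of that edge. It is \emph{graph-admissible} if some blue edge has a projective color. The compatible triples of \cite{GHP} satisfy one more condition, recalled in Section \ref{S:rel}, which we do not need here.

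Present $M$ by surgery on a framed link $L\subset S^3$ disjoint from $\Gamma$. Orient $L$ arbitrarily and color it red. Grade $L\cup\Gamma$ by the values of $\omega$ on meridians, and let $s$ be the signature of the linking matrix of $L$.

\begin{theo}[{Kirby \cite{Kir}, Roberts \cite{Rob}; see also \cite[Theorem 5.2]{CGP}}]\label{T:Kirby}
Let two $3$-manifolds containing ribbon graphs be presented by surgery. Up to isotopy, any diffeomorphism between the two pairs is induced by a finite sequence of the following moves: isotopy in $S^3$; insertion or deletion of a split surgery unknot of framing $\pm1$; sliding an edge of the graph or a surgery component over another surgery component.
\end{theo}

\begin{theo}[Modified graded Hennings invariant]\label{T:main}
Assume Axioms \ref{A1}--\ref{A4}. The number
\[
\He(M,\Gamma,\omega)=\delta^{-s}F(L\cup\Gamma)
\]
is a diffeomorphism invariant of triples, and
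\[
\He'(M,\Gamma,\omega)=\delta^{-s}F'(L\cup\Gamma)
\]
is a diffeomorphism invariant of graph-admissible triples. If $(M,\Gamma,\omega)$ is graph-admissible and $(M',\Gamma',\omega')$ is any triple, then
\[
\He'(M\#M',\Gamma\sqcup\Gamma',\omega'')=\He'(M,\Gamma,\omega)\,\He(M',\Gamma',\omega'),
\]
where $\omega''$ restricts to $\omega$ and $\omega'$.
\end{theo}
\begin{proof}
By Lemma \ref{L:rev} and Proposition \ref{P:cut}, neither number depends on the orientation of $L$. We check the moves of Theorem \ref{T:Kirby}, transporting $\omega$ along them. Isotopies are covered by Propositions \ref{P:F} and \ref{P:cut}.

A slide of $e$ over a component $Y$ of $L$ respects directions, after reversing $Y$ if necessary. The old meridian of $Y$ becomes a loop around both $Y$ and its parallel copy. So the degree of $Y$ decreases by that of $e$, and the move is an oriented slide. It preserves $F$, $F'$ and $s$.

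The meridian of a split surgery unknot of framing $\pm1$ is null-homologous in $M\setminus\wt\Gamma$, so this unknot is $O_\pm$. Inserting it multiplies $F$ and $F'$ by $\delta^{\pm1}$ and adds $\pm1$ to $s$. This proves invariance.

Finally, a connected sum is presented by the split union of two presentations. Signatures add, so the last formula follows from Proposition \ref{P:cut}.
\end{proof}

\section{Relation with the original construction}\label{S:rel}

We finish by checking that Theorem \ref{T:main} gives the same numbers as \cite{GHP}. Let $(M,\Gamma,\omega)$ be a triple and $Y$ a red circle of $L\cup\Gamma$, with parallel $Y_\parallel$. Each time $Y$ passes through a coupon it receives a bead, whose exponent is the corresponding component of $\wt q(\lambda,\cdot)+l$ in Lemma \ref{L:power}. Let $f_Y\in G'$ be the sum of these exponents, and put
\[
a_Y=2\B\big(\omega(Y_\parallel),\cdot\big)+f_Y\in G'.
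\]
The triple is \emph{compatible} in the sense of \cite[\S6.1]{GHP} when $a_Y=0$ for every red circle of $\Gamma$. For a component of $L$ we always have $a_Y=0$, since it meets no coupon and its parallel bounds a disc in $M\setminus\wt\Gamma$.

\begin{Prop}
On compatible triples, $\He$ and $\He'$ are the invariants of \cite[Theorems 6.5 and 6.9]{GHP}. On all other triples they vanish.
\end{Prop}
\begin{proof}
Let $D$ be a diagram of $L\cup\Gamma$ or of a cutting presentation. By Lemma \ref{L:power}, a crossing of sign $\epsilon$ with a strand of degree $\beta$ gives $Y$ a bead of exponent $\epsilon\B(\beta,\cdot)$. The sum of the terms $\epsilon\beta$ over the undercrossings of $Y$ is $\omega(Y_\parallel)$, and so is the sum over its overcrossings. Exponents add in products, so the factor of $J_D$ carried by $Y$ has exponent $a_Y$.

If some $a_Y$ is nonzero, the integral kills $J_D$. Otherwise all red factors of $J_D$ lie in the algebras $\U_{\alpha_i}$, where $\mu$ is the usual symmetrized integral. In \cite{GHP} the same beads are multiplied in $\hU$, and the resulting entire function is replaced by an element with red factors in the $\U_{\alpha_i}$ which agrees with it on $\alpha_1\times\dots\times\alpha_n$. As $\U_\alpha$ embeds in $\A_\alpha$, that element is $J_D$. The same $\mu$, $\tv$ and $\delta^{-s}$ are then applied in both constructions.
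\end{proof}

\begin{thebibliography}{99}

\bibitem{BBG} A. Beliakova, C. Blanchet and A. M. Gainutdinov. Modified trace is a symmetrised integral. \emph{Selecta Math.} 27 (2021), article 31.

\bibitem{CGP} F. Costantino, N. Geer and B. Patureau-Mirand. Quantum invariants of 3-manifolds via link surgery presentations and non-semi-simple categories. \emph{J. Topol.} 7 (2014), 1005--1053.

\bibitem{DGP} M. De Renzi, N. Geer and B. Patureau-Mirand. Renormalized Hennings invariants and 2+1-TQFTs. \emph{Comm. Math. Phys.} 362 (2018), 855--907.

\bibitem{DMW} M. De Renzi, J. Martel and B. Wang. Hennings TQFTs for cobordisms decorated with cohomology classes. arXiv:2402.05103.

\bibitem{GHP} N. Geer, N. P. Ha and B. Patureau-Mirand. Modified graded Hennings invariants from unrolled quantum groups and modified integral. arXiv:2006.12050.

\bibitem{GHP2} N. Geer, N. P. Ha and B. Patureau-Mirand. Modified symmetrized integral in $G$-coalgebras. arXiv:2209.04691.

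\bibitem{GPT} N. Geer, B. Patureau-Mirand and V. Turaev. Modified quantum dimensions and re-normalized link invariants. \emph{Compos. Math.} 145 (2009), 196--212.

\bibitem{Ha1} N. P. Ha. Modified trace from pivotal Hopf $G$-coalgebra. arXiv:1804.02416.

\bibitem{Ha2} N. P. Ha. A Hennings type invariant of 3-manifolds from a topological Hopf superalgebra. arXiv:1806.08277.

\bibitem{Hab} K. Habiro. Bottom tangles and universal invariants. \emph{Algebr. Geom. Topol.} 6 (2006), 1113--1214.

\bibitem{Hen} M. Hennings. Invariants of links and 3-manifolds obtained from Hopf algebras. \emph{J. London Math. Soc.} 54 (1996), 594--624.

\bibitem{KR} L. Kauffman and D. Radford. Invariants of 3-manifolds derived from finite dimensional Hopf algebras. \emph{J. Knot Theory Ramifications} 4 (1995), 131--162.

\bibitem{Kir} R. Kirby. A calculus for framed links in $S^3$. \emph{Invent. Math.} 45 (1978), 35--56.

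\bibitem{Oh} T. Ohtsuki. Colored ribbon Hopf algebras and universal invariants of framed links. \emph{J. Knot Theory Ramifications} 2 (1993), 211--232.

\bibitem{Rob} J. Roberts. Kirby calculus in manifolds with boundary. \emph{Turkish J. Math.} 21 (1997), 111--117.

\bibitem{Saw} S. Sawin. Quantum groups at roots of unity and modularity. arXiv:math/0308281.

\bibitem{Tre} F. Tr\`eves. \emph{Topological vector spaces, distributions and kernels}. Academic Press, 1967.

\bibitem{Tur} V. Turaev. \emph{Quantum invariants of knots and 3-manifolds}. De Gruyter, 1994.

\bibitem{TV} V. Turaev and A. Virelizier. \emph{Monoidal categories and topological field theory}. Progr. Math. 322, Birkh\"auser, 2017.

\bibitem{Vir01} A. Virelizier. \emph{Alg\`ebres de Hopf gradu\'ees et fibr\'es plats sur les 3-vari\'et\'es}. Thesis, Strasbourg, 2001.

\bibitem{Vir02} A. Virelizier. Hopf group-coalgebras. \emph{J. Pure Appl. Algebra} 171 (2002), 75--122.

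\end{thebibliography}
\end{document}
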